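\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\newcommand{\ad}{\dim_{\textup{A}}}
\newcommand{\Dn}{\mathbb{D}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1 \rangle}

\title{Kleinian orbital sets beyond the bounded case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbital set $\Gamma(C)$ is the union of the images of a subset $C$ of the Poincar\'e ball under a Kleinian group $\Gamma$. For hyperbolically bounded $C$, Bartlett and Fraser expressed its upper box dimension as a maximum of three terms. We determine the covering numbers of $\Gamma(C)$ at every scale, up to a subpolynomial factor, for any Kleinian group and any subset of the Dirichlet domain which approaches the limit set only at cusps. For geometrically finite groups this accounts for all orbital sets. A fourth term appears in the upper box dimension, and we find the largest effect it can have when the cusps are untwisted. Among geometrically finite groups, and among finitely generated groups in dimension three, the three term formula holds throughout the Dirichlet domain if and only if the group is convex cocompact. We also compute the lower box and Assouad dimensions when $C$ stays away from the limit set, addressing two problems raised by Bartlett and Fraser.
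\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 37F32, 28A80; secondary: 30F40.
\\
\emph{Key words and phrases}: orbital set, Kleinian group, cusp, box dimension, Assouad dimension, convex cocompactness.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Kleinian orbital sets}

\subsection{Kleinian groups, cusps, and orbital sets}

Let $n \geq 2$ and give the open unit ball $\Dn \subseteq \mathbb{R}^n$ the hyperbolic metric $d$ with length element $2|dz|/(1-|z|^2)$. A \emph{Kleinian group} is a discrete group $\Gamma$ of orientation preserving isometries of $(\Dn,d)$. Its \emph{limit set} $L=L(\Gamma) \subseteq S^{n-1}$ consists of the accumulation points of $\Gamma(0)$, and $\Gamma$ is \emph{elementary} if $\# L \leq 2$. Its \emph{Poincar\'e exponent} $\delta=\delta(\Gamma) \leq n-1$ is the infimum of the $s \geq 0$ for which $\sum_{g \in \Gamma} e^{-s d(0,g(0))}$ converges. Following Bartlett and Fraser \cite{BF}, the \emph{orbital set} of a non-empty set $C \subseteq \Dn$ is
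\[
\Gamma(C) = \bigcup_{g \in \Gamma} g(C).
\]

Many different sets have the same orbital set, and there is a natural way to choose between them. Every orbit meets the closed \emph{Dirichlet domain}
\[
D = \{ x \in \Dn : d(0,x) \leq d(0,g(x)) \text{ for all } g \in \Gamma\},
\]
where we allow $0$ to have a non-trivial stabiliser. Hence the \emph{folded set} $C^* = \Gamma(C) \cap D$ satisfies $\Gamma(C^*)=\Gamma(C)$, and no orbital set is lost by assuming $C \subseteq D$.

Suppose $p \in L$ is fixed by a parabolic element of $\Gamma$. In the upper half-space model with $p=\infty$, the stabiliser $\Gamma_p$ is a discrete group of Euclidean isometries preserving the height. It has a finite index subgroup isomorphic to $\mathbb{Z}^k$, where $k=k(p) \in \{1, \dots, n-1\}$ is the \emph{rank} of $p$. We call $p$ a \emph{cusp point} (also known as a bounded parabolic point) if $\Gamma_p$ acts cocompactly on $L \setminus \{p\}$. We call $p$ \emph{untwisted} if the translations in $\Gamma_p$ have finite index, and \emph{twisted} otherwise. Twisting is only possible for $n \geq 4$.

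A point $\xi \in L$ is \emph{conical} if $g_j(0) \to \xi$ for some $g_j \in \Gamma$ with $|g_j(0)-\xi|/(1-|g_j(0)|)$ bounded. The group is \emph{convex cocompact} if all limit points are conical, and \emph{geometrically finite} if each limit point is conical or a cusp point. Elementary groups are geometrically finite. More precisely, if $L=\{p\}$ then $p$ is a cusp point and $\Gamma=\Gamma_p$, and the other elementary groups are convex cocompact with $\delta=0$. This material can be found in \cite{beardon, bowditch, ratcliffe}.

\subsection{Dimension theory}

Closures, diameters and dimensions are Euclidean unless we say otherwise, and $B(x,R)$ is a closed Euclidean ball. Write $N_r(E)$ for the least cardinality of a cover of $E$ by sets of diameter at most $r$. The \emph{upper} and \emph{lower box dimensions} $\ubd E$ and $\lbd E$ are the upper and lower limits of $\log N_r(E)/(-\log r)$ as $r \to 0$. The \emph{Assouad dimension} $\ad E$ is the infimum of the $t \geq 0$ such that $N_r(E \cap B(x,R))(r/R)^t$ is bounded over all $x$ and $0<r<R$. The empty set is given dimension $0$.

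Stratmann and Urba\'nski \cite{su} showed that $\ubd L=\delta$ for non-elementary geometrically finite groups, so $\ubd L \leq \delta$ for all geometrically finite groups. For orbital sets, Bartlett and Fraser \cite[Theorem 2.1]{BF} proved that
\begin{equation} \label{three}
\ubd \Gamma(C) = \max\left\{ \ubd L, \, \ubd C, \, \delta \right\}
\end{equation}
for every Kleinian group and every non-empty hyperbolically bounded $C$; see also the survey \cite{survey}. They gave an unbounded set for which \eqref{three} fails, and proposed the study of the lower box and Assouad dimensions. In their example $\ubd C=0$ but $C^*$ is dense in a line segment, so the failure is entirely due to folding. This leaves open what happens for unbounded $C \subseteq D$, which is the main subject of this paper.

\subsection{Inhomogeneous attractors and related constructions}

Orbital sets are modelled on inhomogeneous attractors of iterated function systems. In the self-similar case, Fraser \cite{fraserinhom} found that the lower box dimension of such an attractor depends on the covering numbers of the condensation set across many scales. Finer results are due to Orgov\'anyi and Rutar \cite{OR}, and the Assouad dimension was treated by K\"aenm\"aki and Lehrb\"ack \cite{KL}. Banaji and Rutar \cite{BR} gave an asymptotic formula for the covering numbers of infinitely generated self-conformal sets, and deduced a criterion for the box dimension to exist. The supremum over intermediate scales in Theorem \ref{main} and the criterion in Corollary \ref{away} are modelled on their results.

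Fraser and Xu \cite{FX} proved an analogue of \eqref{three} for rational maps. They assume that the initial set keeps away from the postcritical set, and show by examples that some such assumption is needed. In our setting we compute what happens when $C$ enters a cusp.

\section{Main results}

Call a non-empty set $C \subseteq D$ \emph{admissible} if every point of
\[
P(C) = \overline{C} \cap L
\]
is a cusp point. We will see that $P(C)$ is then finite, and that \emph{every} non-empty subset of $D$ is admissible when $\Gamma$ is geometrically finite. For an untwisted cusp point $p$ and $r \in (0,1]$, define the weighted covering number
\begin{equation} \label{weight}
W_r(C,p) = 1+ \sup_{r \leq \rho \leq 1} \ \min\left\{ \frac{1}{\rho}, \frac{\rho}{r} \right\}^{k(p)} N_r\big( \{x \in C : \rho \leq |x-p| \leq 2\rho\} \big).
\end{equation}
The group enters this expression only through the point $p$ and its rank. For a twisted cusp point set $W_r(C,p)=N_r(\Gamma_p(C))$. In both cases let
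\[
\dim_p C = \limsup_{r \to 0} \frac{\log W_r(C,p)}{-\log r}.
\]

\begin{thm} \label{main}
Let $\Gamma$ be any Kleinian group acting on $\Dn$, let $C$ be admissible, and put
\[
\Psi(r) = N_r(L) + \sup_{r \leq \tau \leq 1} \Big(\frac{\tau}{r}\Big)^{\delta} \Big( N_\tau(C) + \sum_{p \in P(C)} W_\tau(C,p) \Big).
\]
For every $\epsilon>0$ and all sufficiently small $r>0$,
\[
r^{\epsilon} \, \Psi(r) \leq N_r(\Gamma(C)) \leq r^{-\epsilon} \, \Psi(r).
\]
In particular,
\[
\ubd \Gamma(C) = \max\Big\{ \ubd L, \ \ubd C, \ \delta, \ \max_{p \in P(C)} \dim_p C \Big\},
\]
where the last term is omitted if $P(C)=\emptyset$, and
\[
\lbd \Gamma(C) = \liminf_{r \to 0} \frac{\log \Psi(r)}{-\log r}.
\]
\end{thm}

The proof is in Section \ref{proofmain}. The fourth term is needed even in very simple cases. Let $\Gamma$ be generated by $z \mapsto z+1$ on the upper half-plane, let $C=\{i,2i,3i,\dots\}$, and transfer both to $\mathbb{D}^2$ sending $i$ to $0$. Then $C \subseteq D$, the first three terms are $0$, $1/2$ and $1/2$, and the fourth is $1$.

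If $C$ keeps away from the limit set then it need not be folded first. The following corollary contains the theorem of Bartlett and Fraser, allows $C$ to accumulate anywhere on $S^{n-1} \setminus L$, and solves their problem on the lower box dimension for all Kleinian groups.

\begin{cor} \label{away}
Let $\Gamma$ be any Kleinian group and let $C \subseteq \Dn$ be non-empty with $\overline{C} \cap L = \emptyset$. Then \eqref{three} holds and
\[
\lbd \Gamma(C) = \liminf_{r \to 0} \frac{\log \big( N_r(L) + \sup_{r \leq \tau \leq 1} (\tau/r)^\delta N_\tau(C) \big)}{-\log r}.
\]
If also $\ubd L \leq \delta$, for example if $\Gamma$ is geometrically finite, then the box dimension of $\Gamma(C)$ exists if and only if $\ubd C \leq \max\{\delta, \lbd C\}$.
\end{cor}

Next we determine how much a cusp can add to the dimension. The hypothesis on twisting is automatic for $n \leq 3$.

\begin{thm} \label{sharp}
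Let $\Gamma$ be a geometrically finite Kleinian group which has cusp points, all of them untwisted, and let $k$ be their largest rank. Put
\[
\beta(s) = s+ \min\left\{ \frac{k}{2}, \, \frac{k(n-s)}{n+k} \right\}.
\]
If $C \subseteq D$ is non-empty and $\ubd C=s$, then
\[
\max\{\delta, s\} \leq \ubd \Gamma(C) \leq \max\{\delta, \beta(s)\}.
\]
For every such group and every $s \in [0,n]$, each of the two bounds is attained.
\end{thm}

This is proved in Section \ref{proofsharp}, where we also show that the upper bound can fail at a twisted cusp. Cusps are not the only obstruction to \eqref{three}. The next result, proved in Section \ref{proofcc}, applies in particular to finitely generated geometrically infinite groups in dimension three with no parabolic elements.

\begin{thm} \label{cc}
Suppose that $\Gamma$ is geometrically finite, or that $\Gamma$ is finitely generated and $n \leq 3$. Then \eqref{three} holds for every non-empty $C \subseteq D$ if and only if $\Gamma$ is convex cocompact.
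\end{thm}

We do not obtain a formula for non-admissible subsets of $D$, which exist only for geometrically infinite groups. Theorem \ref{cc} shows that such a formula would require yet another term.

Our last result, proved in Section \ref{proofassouad}, concerns the Assouad dimension.

\begin{thm} \label{assouad}
Let $\Gamma$ be a Kleinian group with $\# L \geq 2$ and let $C \subseteq \Dn$ be non-empty with $\overline{C} \cap L=\emptyset$. Then
\[
\ad \Gamma(C) = \max\{ \ad L, \, \ad C\}.
\]
\end{thm}

For non-elementary geometrically finite groups, the term $\ad L$ was computed by Fraser \cite{fraserassouad}.

\section{Proof of Theorem \ref{main}} \label{proofmain}

The notation $A \lesssim B$ means that $A \leq cB$ for a constant $c$, and $A \approx B$ means $A \lesssim B \lesssim A$. Constants may depend on fixed data such as $\Gamma$, $C$ and $\epsilon$, but not on scales or on variable group elements. Multiplying $r$ by a constant changes $N_r$ by at most a bounded factor, and we use this without comment. For $r \in (0,1]$ put $\ell(r)=1+\log(1/r)$ and
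\[
N_r^\sharp(A) = \sup_{r \leq \tau \leq 1} (\tau/r)^\delta N_\tau(A),
\]
and define $W_r^\sharp(C,p)$ in the same way.

\subsection{Preliminary estimates in the ball}

For $g \in \Gamma$ let
\[
\lambda_g = |g'(0)| = 1-|g(0)|^2 \approx e^{-d(0,g(0))}.
\]
Thus $\lambda_{g^{-1}}=\lambda_g$, and $\delta$ is the exponent of convergence of $\sum_g \lambda_g^s$. For $x,a \in \overline{\Dn}$ define $[x,a] \in [0,2]$ by
\[
[x,a]^2 = 1-2x \cdot a+|x|^2|a|^2 = |x-a|^2+(1-|x|^2)(1-|a|^2).
\]
This vanishes only when $x=a \in S^{n-1}$. With $a=g^{-1}(0)$ and $x,y \in \overline{\Dn}$, we have the classical identities
\begin{equation} \label{mob}
|g'(x)| = \frac{\lambda_g}{[x,a]^2}, \qquad |g(x)-g(y)| = |g'(x)|^{1/2}|g'(y)|^{1/2}|x-y|
\end{equation}
and $1-|g(x)|^2=|g'(x)|(1-|x|^2)$. The last of these shows that
\begin{equation} \label{ford}
D=\{x \in \Dn : |g'(x)| \leq 1 \text{ for all } g \in \Gamma\}.
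\end{equation}
By \eqref{mob} we always have
\begin{equation} \label{colip}
|g'(x)| \geq \lambda_g/4, \qquad |g(x)-g(y)| \geq \lambda_g|x-y|/4.
\end{equation}
If $[x,g^{-1}(0)] \geq c>0$ for all $x$ in a set $A$, then \eqref{mob} also gives
\begin{equation} \label{distort}
\sup_{A}|g'| \leq \frac{\lambda_g}{c^2}, \qquad g(A) \subseteq B\Big(g(0),\frac{\lambda_g}{c}\Big), \qquad N_r(g(A)) \approx N_{r/\lambda_g}(A),
\end{equation}
with constants depending only on $c$ and $n$. Say that $A$ is \emph{separated from} $G \subseteq \Gamma$ if the closures of $A$ and $\{g^{-1}(0) : g \in G\}$ have no common point on $S^{n-1}$. By compactness, \eqref{distort} then holds with the same $c$ for all $g \in G$. If $\overline{A} \cap L=\emptyset$, then $A$ is separated from $\Gamma$.

The following facts are standard. Part (ii) is a version of \cite[Lemma 3.3]{BF}.

\begin{lma} \label{orbit}
\textup{(i)} Fix $b>0$. For any $\lambda>0$, a ball of radius $b\lambda$ contains $g(0)$ for $\lesssim 1$ elements $g \in \Gamma$ with $\lambda_g \geq \lambda$.

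\textup{(ii)} If $\# L \geq 2$, then $\dist(g(0),L) \lesssim \lambda_g$ for all $g \in \Gamma$.
\end{lma}

\begin{proof}
Since $\sinh^2(d(x,y)/2)=|x-y|^2(1-|x|^2)^{-1}(1-|y|^2)^{-1}$, the points in (i) are a bounded hyperbolic distance apart, and (i) follows from discreteness. For (ii), fix distinct $\xi_1,\xi_2 \in L$ and let $a=g^{-1}(0)$. For one of the two points $|\xi_i-a| \geq |\xi_1-\xi_2|/2$, and then $|g(\xi_i)-g(0)|=\lambda_g/|\xi_i-a| \lesssim \lambda_g$ by \eqref{mob}.
\end{proof}

\begin{lma} \label{dirichlet}
Let $\xi \in \overline{D} \cap L$. Then $\xi$ is not conical. Moreover, there is $c_0 \in (0,1/4)$ such that $|g'|<1$ on $B(t\xi, c_0(1-t)^2)$ whenever $t \in [0,1)$, $g \in \Gamma$ and $g(0) \neq 0$. In particular these balls lie in $D$.
\end{lma}

\begin{proof}
By \eqref{ford} and continuity, $|g'(\xi)| \leq 1$ for all $g$. That is, $1-|a|^2 \leq |\xi-a|^2$ for all $a \in \Gamma(0)$, and so $\xi$ is not conical.

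Consider the $2$-Lipschitz map $\kappa(x)=2x/(1+|x|^2)$, and let $a=g^{-1}(0) \neq 0$. By \eqref{mob}, $|g'(x)|-1$ has the same sign as $\kappa(x) \cdot a-|a|^2$. Thus $\xi \cdot a \leq |a|^2$. Since $2t/(1+t^2) \leq 1-(1-t)^2/2$, every $x$ in the stated ball satisfies
\[
\kappa(x) \cdot a \leq \big(1-\tfrac12 (1-t)^2\big)|a|^2+2c_0(1-t)^2|a|.
\]
This is less than $|a|^2$ if $4c_0$ is smaller than the least modulus of a non-zero point of $\Gamma(0)$.
\end{proof}

It follows that every non-empty $C \subseteq D$ is admissible when $\Gamma$ is geometrically finite.

\subsection{Preliminary estimates at a cusp} \label{cuspsection}

Fix a cusp point $p$ of rank $k$. Let $o=(0,\dots,0,1)$ in the upper half-space $\Hn$, and let $\phi : \Hn \to \Dn$ be a M\"obius map with $\phi(o)=0$ and $\phi(\infty)=p$. We let $\Gamma_p$ act on $\Hn$ through $\phi$. Writing
\[
\br{u} = |u+o| = \big(|u-o|^2+4u_n\big)^{1/2} \geq 1,
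\]
we have
\begin{equation} \label{cayley}
|\phi(u)-\phi(v)| = \frac{2|u-v|}{\br{u}\br{v}}, \quad |\phi(u)-p|=\frac{2}{\br{u}}, \quad 1-|\phi(u)|^2=\frac{4u_n}{\br{u}^2}.
\end{equation}
By Bieberbach's theorem, $\Gamma_p$ acts properly and cocompactly on a $k$-dimensional affine subspace, and therefore
\begin{equation} \label{growth}
\#\{h \in \Gamma_p : |h(o)-o| \leq R\} \approx R^k \qquad (R \geq 1/2).
\end{equation}
Since $\lambda_h=4/\br{h(o)}^2$, this gives $\delta \geq \delta(\Gamma_p)=k/2$.

For $A \subseteq \Dn$ write $A[R]=\{u \in \phi^{-1}(A) : \br{u} \leq R\}$. By \eqref{cayley}, for $r \in (0,1]$ and $R \geq 1$,
\begin{equation} \label{transfer1}
N_{rR^2}(A[R]) \lesssim N_r(A).
\end{equation}
Where $\br{u} \approx R$, the map $\phi$ multiplies distances by $\approx R^{-2}$, and it sends $\{\br{u}>1/r\}$ into $B(p,2r)$. Decomposing dyadically,
\begin{equation} \label{transfer2}
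N_r(A) \lesssim 1+\ell(r) \sup_{1 \leq R \leq 1/r} N_{rR^2}(A[R]).
\end{equation}

Let $D_p \supseteq D$ be the Dirichlet domain of $\Gamma_p$. As $\Gamma_p$ preserves heights, $\phi(u) \in D_p$ implies
\begin{equation} \label{dp}
|u-o| \leq |h(u)-o| \quad \text{and} \quad \br{u} \leq \br{h(u)} \qquad (h \in \Gamma_p).
\end{equation}
The next lemma is part of the standard theory of cusps (compare \cite{bowditch}), and we include a proof in the form we need.

\begin{lma} \label{isolated}
Some neighbourhood of $p$ contains no point of $\overline{D_p} \cap L$ other than $p$, and no point of $D_p \cap \Gamma(0)$.
\end{lma}

\begin{proof}
If $L=\{p\}$ then $D_p \cap \Gamma(0)=\{0\}$ and there is nothing to prove, so assume $\# L \geq 2$. By cocompactness there is $M$ such that every $v \in \phi^{-1}(L \setminus\{p\})$ is within distance $M$ of $\Gamma_p(o)$. If $\phi(u) \in D_p$ and $\br{u} \geq 2M+4$, then \eqref{dp} gives $|u-v| \geq |u-o|-M \geq \br{u}/2$, and hence $\br{v} \leq 3|u-v|$. By \eqref{cayley},
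\[
\dist(x,L) \geq |x-p|/3 \qquad \text{for all $x \in D_p$ sufficiently close to $p$.}
\]
This proves the first claim.

Suppose that points $x_j=\phi(u^j) \in D_p \cap \Gamma(0)$ converge to $p$. The last display and Lemma \ref{orbit}(ii) give $|x_j-p| \lesssim 1-|x_j|^2$, that is, $u^j_n \gtrsim \br{u^j} \to \infty$. For $h \in \Gamma_p$,
\[
d(x_j,h(x_j)) \leq \frac{|h(u^j)-u^j|}{u^j_n} \leq \frac{2\br{u^j}+|h(o)-o|}{u^j_n}.
\]
So there is a constant $b$ such that each element of the infinite group $\Gamma_p$ moves $x_j$ by at most $b$ once $j$ is large. This is impossible, because the number of $g \in \Gamma$ with $d(x,g(x)) \leq b$ is finite and the same for all $x \in \Gamma(0)$.
\end{proof}

In particular, if $C$ is admissible then the compact set $P(C)$ is discrete, and so finite. Put $G_p=\{g \in \Gamma : g^{-1}(0) \in D_p\}$. Every $\Gamma_p$-orbit meets $D_p$, so Lemma \ref{isolated} shows that for small $\eta>0$
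\begin{equation} \label{cosets}
\Gamma=G_p\Gamma_p \quad \text{and} \quad B(p,\eta) \cap \Dn \text{ is separated from } G_p.
\end{equation}

For $1 \leq R \leq 1/r$ we write $\sigma=rR^2$, so that $\sigma \leq R$, and
\begin{equation} \label{omega}
\omega(R,\sigma) = \Big(\frac{R}{\max\{1,\sigma\}}\Big)^k = \min\Big\{R,\frac{1}{rR}\Big\}^k \leq r^{-k/2}.
\end{equation}
This is the weight in \eqref{weight} with $\rho=1/R$.

When $p$ is untwisted, its translation vectors form a lattice $\Lambda$ in a horizontal $k$-dimensional linear subspace $V$. Let $\pi$ be the orthogonal projection onto $V$. Every $h \in \Gamma_p$ can be written $h(u)=f(u)+w$, with $w \in \Lambda$ and $f$ in a fixed finite set $F_p \subseteq \Gamma_p$. Applying \eqref{dp} to the translations shows that, if $\phi(u) \in D$, then no point of $\Lambda$ is closer to $\pi(u)$ than $0$ is. Thus $\pi$ is bounded on $\phi^{-1}(D)$.

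\begin{lma} \label{slab}
Let $p$ be untwisted, $1 \leq R \leq 1/r$ and $\sigma=rR^2$. Suppose that $|\pi(u)| \leq M$ and $\br{u} \leq MR$ on a set $X \subseteq \Hn$, where $M$ is fixed. Then
\[
\omega(R,\sigma) N_\sigma(X) \lesssim \min\big\{ N_r(\Gamma_p(\phi(X))), \ (rR)^{-n} \big\}.
\]
\end{lma}

\begin{proof}
There are $\gtrsim \omega(R,\sigma)$ vectors $w \in \Lambda$ of length at most $R$ which are pairwise more than $2M+\sigma$ apart. The sets $X+w$ are pairwise more than $\sigma$ apart, so their union $Y$ satisfies $N_\sigma(Y) \gtrsim \omega(R,\sigma)N_\sigma(X)$. On $Y$ we have $\br{u} \leq (M+1)R$. Hence $N_\sigma(Y) \lesssim (R/\sigma)^n=(rR)^{-n}$, and the other bound follows from \eqref{transfer1}.
\end{proof}

\begin{lma} \label{onecusp}
For every cusp point $p$, non-empty $C \subseteq D$ and $r \in (0,1]$,
\[
W_r(C,p) \lesssim N_r(\Gamma_p(C)) \qquad \text{and} \qquad N_r^\sharp(\Gamma_p(C)) \lesssim \ell(r)^2 \, W_r^\sharp(C,p).
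\]
\end{lma}

\begin{proof}
For twisted $p$ this holds by definition, so let $p$ be untwisted. Write $X_S=\{u \in \phi^{-1}(C) : S \leq \br{u} \leq 2S\}$. By \eqref{cayley},
\begin{equation} \label{whalf}
W_\tau(C,p) \approx 1+\sup_{1 \leq S \leq 1/\tau} \omega(S,\tau S^2) N_{\tau S^2}(X_S),
\end{equation}
and the first estimate follows from Lemma \ref{slab}.

For the second, let $1 \leq R \leq 1/r$ and $\sigma=rR^2$. Suppose $\phi(u) \in C$ and $\br{h(u)} \leq R$, where $h(u)=f(u)+w$ as above. Then $\br{u} \leq R$ by \eqref{dp}, and consequently $|w| \lesssim R$. The set of such $w \in \Lambda$ can be covered by $\lesssim \omega(R,\sigma)$ sets of diameter $\sigma$, and so
\[
N_\sigma\big(\Gamma_p(C)[R]\big) \lesssim \omega(R,\sigma) N_\sigma(C[R]).
\]
Cover $C[R]$ by $\{\br{u} \leq \sigma\}$ and the $\lesssim \ell(r)$ sets $X_S$ with $S=2^j\max\{1,\sigma\} \leq R$, $j \geq 0$. The first set contributes $\lesssim \omega(R,\sigma) \leq r^{-k/2}$ to the right hand side. For $X_S$ put $\tau=\sigma/S^2$, so that $r \leq \tau \leq 1/S$. By \eqref{whalf},
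\[
\omega(R,\sigma)N_\sigma(X_S) = (\tau/r)^{k/2} \, \omega(S,\tau S^2) N_{\tau S^2}(X_S) \lesssim (\tau/r)^{k/2} \, W_\tau(C,p).
\]
Since $k/2 \leq \delta$, all of these contributions are $\lesssim W_r^\sharp(C,p)$. Now \eqref{transfer2} gives $N_r(\Gamma_p(C)) \lesssim \ell(r)^2 W_r^\sharp(C,p)$. Apply this at each scale $\tau \in [r,1]$, and use $(\tau/r)^\delta W_\tau^\sharp(C,p) \leq W_r^\sharp(C,p)$.
\end{proof}

\subsection{The lower bound}

The lower bound rests on a property shared by all invariant sets.

\begin{lma} \label{super}
Let $E \subseteq \Dn$ be non-empty and $\Gamma$-invariant, and let $\epsilon>0$. Then $N_r^\sharp(E) \lesssim r^{-\epsilon}N_r(E)$ for all $r \in (0,1]$.
\end{lma}

\begin{proof}
This is clear if $\delta=0$. Otherwise $\Gamma$ is non-elementary or $L$ is a single point. Let $r \leq \tau \leq 1$.

\emph{The non-elementary case.} No point of $S^{n-1}$ is fixed by all of $\Gamma$. So for all $x,a \in \overline{\Dn}$ there is $f \in \Gamma$ with $[f(x),a]>0$. By compactness there are a finite set $F \subseteq \Gamma$ and $c>0$ such that
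\begin{equation} \label{finiteF}
\max_{f \in F} \, [f(x),a] \geq c \qquad \text{for all } x,a \in \overline{\Dn}.
\end{equation}
We first show that
\begin{equation} \label{roblin}
\nu(\mu) := \#\{g \in \Gamma : \lambda_g \geq \mu\} \gtrsim \mu^{-\delta+\epsilon/2} \qquad (0<\mu \leq 1).
\end{equation}
This is a theorem of Roblin \cite{roblin}, but it follows quickly from \eqref{finiteF}. Let $\alpha(\lambda)$ be the number of $g$ with $\lambda \leq \lambda_g<2\lambda$. Given such a $g$, and $h$ with $\lambda_h \geq \mu$, choose $f \in F$ with $[fh(0),g^{-1}(0)] \geq c$. Then $\lambda_{gfh} \gtrsim \lambda\mu$ by \eqref{colip}, and $|gfh(0)-g(0)| \leq 2\lambda/c$ by \eqref{distort}. By Lemma \ref{orbit}(i), the product $gfh$ determines $g$, and hence the pair $(g,h)$, up to boundedly many choices. Thus $\nu(c_1\lambda\mu) \geq c_1\alpha(\lambda)\nu(\mu)$ for a constant $c_1 \in (0,1)$. Iterating,
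\[
\liminf_{\mu \to 0} \frac{\log \nu(\mu)}{-\log \mu} \geq \frac{\log (c_1\alpha(\lambda))}{-\log (c_1\lambda)}.
\]
The upper limit of the right hand side as $\lambda \to 0$ is $\delta$, which proves \eqref{roblin}.

For $g \in \Gamma$ let $E_g=\{x \in E : [x,g^{-1}(0)] \geq c\}$. By \eqref{finiteF} and invariance, $E=\bigcup_{f \in F}f^{-1}(E_g)$, so $N_\tau(E_g) \gtrsim N_\tau(E)$. If $\lambda_g \geq r/\tau$, then \eqref{distort} gives
\[
g(E_g) \subseteq E \cap B(g(0),\lambda_g/c) \qquad \text{and} \qquad N_r(g(E_g)) \gtrsim N_\tau(E).
\]
By Lemma \ref{orbit}(i), a set of diameter at most $r$ meets $\lesssim 1$ of these balls for each dyadic range of $\lambda_g \in [r,1]$. Therefore
\[
\ell(r)N_r(E) \gtrsim \nu(r/\tau)N_\tau(E) \gtrsim r^{\epsilon/2}(\tau/r)^\delta N_\tau(E),
\]
as required.

\emph{The case $L=\{p\}$.} Here $\Gamma=\Gamma_p$ and $\delta=k/2$. Let $1 \leq R \leq 1/\tau$, and put $R'=R(\tau/r)^{1/2}$ and $\sigma=\tau R^2=r(R')^2 \leq R$. By \eqref{growth} there are $\gtrsim (R'/R)^k$ elements $h \in \Gamma$ for which the points $h(o)$ lie in $B(o,R')$ and are pairwise more than $3R$ apart. The sets $h(E[R]) \subseteq B(h(o),R)$ are isometric copies of $E[R]$. They lie in $E[4R']$ and are pairwise more than $\sigma$ apart. By \eqref{transfer1},
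\[
N_r(E) \gtrsim (\tau/r)^{k/2} N_{\tau R^2}(E[R]).
\]
Taking a fixed $R$ with $E[R] \neq \emptyset$ and $\tau=1/R$ shows also that $N_r(E) \gtrsim r^{-k/2}$. These two estimates and \eqref{transfer2} at scale $\tau$ give $(\tau/r)^{k/2}N_\tau(E) \lesssim \ell(r)N_r(E)$.
\end{proof}

Take $E=\Gamma(C)$. Its closure contains $L$, so $N_r(L) \leq N_r(E)$. Also $N_\tau(C) \leq N_\tau(E)$, and $W_\tau(C,p) \lesssim N_\tau(E)$ by Lemma \ref{onecusp}. Since $P(C)$ is finite, Lemma \ref{super} gives
\[
\Psi(r) \lesssim N_r^\sharp(E) \lesssim r^{-\epsilon}N_r(\Gamma(C)).
\]
As $\epsilon$ is arbitrary, the lower bound follows.

\subsection{The upper bound}

Choose $\eta$ so that \eqref{cosets} holds for every $p \in P(C)$, and set
\[
A_0 = C \setminus \bigcup_{p \in P(C)} B(p,\eta), \qquad A_p=\Gamma_p(C \cap B(p,\eta)).
\]
The set $A_0$ is separated from $\Gamma$. By \eqref{cayley} and \eqref{dp} we have $A_p \subseteq B(p,\eta)$, so $A_p$ is separated from $G_p$. Moreover
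\begin{equation} \label{decomp}
\Gamma(C) = \Gamma(A_0) \cup \bigcup_{p \in P(C)} G_p(A_p).
\end{equation}

Suppose $A$ is separated from $G \subseteq \Gamma$. As in \cite{BF}, we cover the large images of $A$ one at a time and the small images together. Let $Z_r=\{g(0) : g \in \Gamma, \ \lambda_g<r\}$. By \eqref{distort},
\begin{align}
N_r(G(A)) &\lesssim N_r(Z_r)+\sum_{g \in G, \ \lambda_g \geq r} N_{r/\lambda_g}(A) \nonumber \\
&\leq N_r(Z_r)+N_r^\sharp(A) \sum_{g \in \Gamma, \ \lambda_g \geq r}\lambda_g^\delta \ \lesssim \ N_r(Z_r)+r^{-\epsilon}N_r^\sharp(A), \label{upper}
\end{align}
where the last step uses $\sum_g \lambda_g^{\delta+\epsilon}<\infty$.

We claim that $N_r(Z_r) \lesssim \ell(r)\Psi(r)$. This is trivial if $\Gamma$ is finite. If $\# L \geq 2$, then $N_r(Z_r) \lesssim N_r(L)$ by Lemma \ref{orbit}(ii). If $L=\{p\}$, then $N_\sigma(\Gamma(0)[R]) \lesssim \omega(R,\sigma)$ for $1 \leq R \leq 1/r$ and $\sigma=rR^2$. Indeed, this is immediate from \eqref{growth} for $\sigma \leq 1$, and for $\sigma>1$ it follows by applying \eqref{growth} to disjoint balls of radius $\sigma/2$ centred at orbit points. So \eqref{transfer2} and \eqref{omega} give $N_r(\Gamma(0)) \lesssim \ell(r)r^{-k/2}$, and the claim follows because $\Psi(r) \geq r^{-\delta}$.

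Finally, $N_r^\sharp(A_0) \leq \Psi(r)$, and $N_r^\sharp(A_p) \lesssim \ell(r)^2\Psi(r)$ by Lemma \ref{onecusp}. Combining \eqref{decomp} and \eqref{upper},
\[
N_r(\Gamma(C)) \lesssim \ell(r)^2r^{-\epsilon}\Psi(r),
\]
which proves the upper bound.

The formula for the lower box dimension is immediate. Taking $\tau=r$ and $\tau=1$ in $\Psi$ shows that $\ubd \Gamma(C)$ is at least the stated maximum. If $t$ exceeds that maximum, then $N_\tau(C)+\sum_p W_\tau(C,p) \lesssim \tau^{-t}$ and $(\tau/r)^\delta\tau^{-t} \leq r^{-t}$, so $\Psi(r) \lesssim r^{-t}$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{away}}

If $x \in C$ and $g(x) \in D$, then $1 \leq |g'(x)| \lesssim \lambda_g$ by \eqref{ford} and \eqref{distort}. So $g$ belongs to a fixed finite set $F$, and
\begin{equation} \label{folding}
C^* \subseteq \bigcup_{g \in F}g(C), \qquad C \subseteq \bigcup_{g \in F}g^{-1}(C^*).
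\end{equation}
Hence $N_r(C^*) \approx N_r(C)$ and $P(C^*)=\emptyset$. Both dimension formulae follow from Theorem \ref{main} applied to $C^*$.

Now assume $\ubd L \leq \delta$ and let $t=\ubd C$. Then $\ubd \Gamma(C)=\max\{\delta,t\}$ and $\lbd \Gamma(C) \geq \max\{\delta,\lbd C\}$, so the stated condition is sufficient. Conversely, suppose $t>\delta$ and $\lbd \Gamma(C)=t$, and let $0<\epsilon<t-\delta$. For each small $r$ there is $\tau \in [r,1]$ with $(\tau/r)^\delta N_\tau(C) \geq r^{-t+\epsilon}$. Since $N_\tau(C) \lesssim \tau^{-t}r^{-\epsilon}$, we get $(\tau/r)^{t-\delta} \lesssim r^{-2\epsilon}$. Therefore
\[
N_r(C) \geq N_\tau(C) \gtrsim r^{-t+\epsilon+2\epsilon\delta/(t-\delta)},
\]
and letting $\epsilon \to 0$ gives $\lbd C=t$. \qed

\section{Proof of Theorem \ref{sharp}} \label{proofsharp}

\subsection{The bounds}

The set $C$ is admissible and $\ubd L \leq \delta$. By Theorem \ref{main} it is enough to prove $\dim_p C \leq \beta(s)$ for $p \in P(C)$. Since $\beta(s)$ is non-decreasing in $k$, we may take $k=k(p)$ here. Let $t>s$ and let $U$ be the expression under the supremum in \eqref{weight}. From $N_r(C) \lesssim r^{-t}$, \eqref{omega} and Lemma \ref{slab} we obtain
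\[
U \lesssim r^{-t-k/2}, \qquad U \lesssim \rho^{-k}r^{-t}, \qquad U \lesssim (\rho/r)^n.
\]
The geometric mean of the last two estimates, with weights $n/(n+k)$ and $k/(n+k)$, is $U \lesssim r^{-n(t+k)/(n+k)}$. Since $n(t+k)/(n+k)=t+k(n-t)/(n+k)$, letting $t \to s$ gives the result.

\subsection{Sharpness}

The domain $D$ contains a small closed ball about $0$, and any subset of this ball with upper box dimension $s$ attains the lower bound. The two bounds agree for $s=n$, so let $s<n$. Fix a cusp point $p$ of rank $k$. Use the notation of Section \ref{cuspsection}, with coordinates chosen so that $V=\mathbb{R}^k \times \{0\}$. Take $\eta \leq 1$ as in \eqref{cosets} and let
\[
\Omega=\{u \in \Hn : |\pi(u)| \leq \sqrt{k}, \ |u| \leq \sqrt{n} \, u_n, \ u_n \geq 2/\eta\}.
\]

We claim that only finitely many $g \in \Gamma$ send a point $x=\phi(u)$ of $\phi(\Omega)$ into $D$. Write $g=g_1h$ with $g_1 \in G_p$ and $h \in \Gamma_p$. Since $\br{h(u)} \geq u_n$, we have $h(x) \in B(p,\eta)$ and $|h'(x)|=\br{u}^2/\br{h(u)}^2 \lesssim 1$. By \eqref{distort},
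\[
1 \leq |g'(x)| = |g_1'(h(x))| \, |h'(x)| \lesssim \lambda_{g_1},
\]
so there are finitely many possible $g_1$. For each of them, $g_1^{-1}(D)$ is the Dirichlet domain centred at $g_1^{-1}(0)$, so $\pi$ is bounded on $\phi^{-1}(g_1^{-1}(D))$ by the argument given for $D$. Thus $|\pi(h(u))| \lesssim 1$. Write $h(u)=f(u)+w$ with $f \in F_p$ and $w \in \Lambda$. The linear part of $f$ preserves $\Lambda$, and so commutes with $\pi$. Hence $|\pi(f(u))| \lesssim 1$ and $|w| \lesssim 1$, proving the claim.

As in \eqref{folding}, folding therefore preserves the upper box dimension of subsets of $\phi(\Omega)$. So it suffices to find $C \subseteq \phi(\Omega)$ with $\ubd C=s$ and $\ubd \Gamma(C) \geq \beta(s)$, for then $C^*$ attains the upper bound.

Let $a=\min\{1/2,(n-s)/(n+k)\}$, so that $\beta(s)=s+ak$. For each $R=2^j \geq 2/\eta$ put $r=R^{-1/a}$ and $\sigma=rR^2 \leq 1$. For $b \in [\sigma,R]$ consider the box
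\[
Q = Ro+\big([0,\min\{b,1\}]^k \times [0,b]^{n-k}\big) \subseteq \Omega,
\]
on which $\br{u} \approx R$. As $b$ increases from $\sigma$ to $R$, the quantity $\sigma^{-n}\operatorname{vol}(Q)$ increases continuously from $1$ to $r^{-n+a(n+k)} \geq r^{-s}$. Choose $b$ to make it equal to $r^{-s}$, and let $X_j$ be a maximal $\sigma$-separated subset of $Q$. Then
\[
\# X_j \approx N_\sigma(X_j) \approx N_r(\phi(X_j)) \approx r^{-s}.
\]
For $\tau \in [r,1]$, covering the whole box gives
\[
N_\tau(\phi(X_j)) \lesssim m(\tau) := \max\Big\{1,\frac{\min\{b,1\}}{\tau R^2}\Big\}^k \max\Big\{1,\frac{b}{\tau R^2}\Big\}^{n-k}.
\]
Now $\log m(\tau)$ is a convex function of $\log(1/\tau)$, with $m(1)=1$ and $m(r)=r^{-s}$. Hence $m(\tau) \leq \tau^{-s}$ on $[r,1]$. Using $\# X_j \approx r^{-s}$ for $\tau<r$, we conclude that $N_\tau(\phi(X_j)) \lesssim \tau^{-s}$ for all $\tau \in (0,1]$, uniformly in $j$.

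Let $C=\bigcup_j \phi(X_j)$. Since $\phi(X_j) \subseteq B(p,2^{1-j})$, we have $N_\tau(C) \lesssim \ell(\tau)\tau^{-s}$, and so $\ubd C=s$. At the scale $r$ associated with $X_j$, Lemma \ref{slab} gives
\[
N_r(\Gamma(C)) \gtrsim R^kr^{-s}=r^{-\beta(s)}.
\]
This completes the proof. \qed

\subsection{A twisted example}

Let $\Gamma$ be generated by the map $h(t,z,y)=(t+1,e^{2\pi i\sqrt{2}}z,y)$ of $\mathbb{H}^4=\mathbb{R} \times \mathbb{C} \times (0,\infty)$, transferred to the ball by $\phi$. Then $\phi^{-1}(D)=\{|t| \leq 1/2\}$, and $C=\{\phi(0,2^j,1) : j \geq 1\} \subseteq D$ has box dimension $0$. For $R=2^j$ consider the points $h^m(0,R,1)$ with $1 \leq m \leq R$. As $\sqrt{2}$ is badly approximable, two of them whose indices differ by $q \geq 1$ are at distance $\gtrsim q+R/q \geq \sqrt{R}$. By \eqref{cayley} they give $R$ points of $\Gamma(C)$ at mutual distance $\gtrsim R^{-3/2}$. Thus $\ubd \Gamma(C) \geq 2/3$, whereas $\delta=\beta(0)=1/2$.

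\section{Proof of Theorem \ref{cc}} \label{proofcc}

\subsection{Growth along a ray}

The main step is to show that a Poincar\'e series grows exponentially along any ray in $D$ on which the injectivity radius is bounded above. We use two classical facts. The first is Kemperman's inequality \cite{kemperman}: $\#(AB) \geq \#A+\#B-1$ for non-empty finite subsets $A,B$ of a torsion free group. The second is Gromov hyperbolicity: there is $\Delta>0$ such that the products $(x|z)_y=\frac12(d(x,y)+d(z,y)-d(x,z))$ satisfy
\begin{equation} \label{gromov}
(x|z)_y \geq \min\{(x|v)_y,(v|z)_y\}-\Delta \qquad (v,x,y,z \in \Dn).
\end{equation}

\begin{lma} \label{ray}
Let $\xi \in \overline{D} \cap L$ and let $H \leq \Gamma$ be torsion free. Suppose $K \geq 4+12\Delta$ is such that every point of the radius $[0,\xi)$ is moved a hyperbolic distance at most $K$ by some non-trivial element of $H$. Put $T=K+1$ and let $z_j \in [0,\xi)$ satisfy $d(0,z_j)=jT$. Then there is $\theta>1$ such that
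\[
\sum_{h \in H}|h'(z_j)|^n \gtrsim \theta^j \qquad (j \geq 0).
\]
\end{lma}

\begin{proof}
Let $G(z)=\sum_{y \in H(0)}e^{-nd(z,y)}$, which is finite since $\delta(H) \leq n-1$. As $|h'(z)| \approx e^{d(0,z)-d(0,h(z))}$, the sum in the lemma is comparable to $q_j=e^{njT}G(z_j)$. The triangle inequality shows that $q_j$ is non-decreasing. We prove that it grows by a definite factor at a positive proportion of the indices.

Let $S_j=\{h \in H : d(z_j,h(z_j)) \leq K\}$ and $m_j=\# S_j \geq 2$. Call $j \geq 1$ \emph{good} if some $h \in S_j$ moves $z_{j-1}$ by more than $K/2$.

\emph{Step 1: many indices are good.} If $j$ is not good then $S_jS_j \subseteq S_{j-1}$, and Kemperman's inequality gives $m_{j-1} \geq 2m_j-1 \geq 3m_j/2$. For any $j$, the points $h(z_{j-1})$ with $h \in S_j$ lie in a hyperbolic ball of radius $K+2T$. Such a ball is covered by a fixed number $M$ of sets of hyperbolic diameter at most $K$. If $h_1(z_{j-1})$ and $h_2(z_{j-1})$ lie in the same set then $h_1^{-1}h_2 \in S_{j-1}$, so $m_j \leq Mm_{j-1}$. If $J'$ of the indices $1,\dots,J$ are good, it follows that
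\[
1 \leq m_J \leq m_0M^{J'}(2/3)^{J-J'}.
\]
Hence $J' \geq c_1J-c_2$ for constants $c_1,c_2>0$.

\emph{Step 2: a covering of the orbit.} Let $j$ be good, with $h \in S_j$ as in the definition. Write $z=z_j$, $w=z_{j-1}$, $z'=h(z)$ and $w'=h(w)$. Then
\[
d(z,w)=d(z',w')=T, \quad d(z,z') \leq K, \quad d(z',w) \geq T, \quad d(z,w') \geq T.
\]
The last two inequalities hold because $z \in D$ by Lemma \ref{dirichlet}, so that $d(h^{\pm1}(z),w) \geq d(0,z)-d(0,w)$. Let
\[
Y=\{y \in H(0) : d(z,y)<T+d(w,y)-1\}.
\]
We claim that $H(0)=Y \cup h(Y)$. If not, there is $y$ such that, with $a=d(w,y)$ and $a'=d(w',y)$,
\[
d(z,y) \geq T+a-1, \qquad d(z',y) \geq T+a'-1.
\]
All these conditions are symmetric in the primed and unprimed points, so we may assume $a \leq a'$. We have
\[
(w|z)_y \geq a-\tfrac12, \qquad (w'|z')_y \geq a'-\tfrac12, \qquad (z|z')_y \geq d(z',y)-K \geq a'.
\]
Two applications of \eqref{gromov} give $(z|w')_y \geq a'-\frac12-\Delta$ and then $(w|w')_y \geq a-\frac12-2\Delta$. From the first,
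\[
T \leq d(z,w') = d(z,y)+a'-2(z|w')_y \leq T+a-a'+1+2\Delta,
\]
so $a'-a \leq 1+2\Delta$. From the second,
\[
d(w,w') \leq a'-a+1+4\Delta \leq 2+6\Delta \leq K/2.
\]
This contradicts the choice of $h$ and proves the claim.

\emph{Step 3: growth at a good index.} Since $d(z,h^{-1}(z)) \leq K$, Step 2 gives
\[
G(z) \leq (1+e^{nK})\sum_{y \in Y}e^{-nd(z,y)}.
\]
We have $T+d(w,y) \geq d(z,y)$ for all $y$, and $T+d(w,y) \geq d(z,y)+1$ for $y \in Y$. Therefore
\[
e^{-nT}G(w) \leq G(z)-(1-e^{-n})\sum_{y \in Y}e^{-nd(z,y)} \leq \Big(1-\frac{1-e^{-n}}{1+e^{nK}}\Big)G(z).
\]
So $q_j/q_{j-1}$ is at least a fixed constant larger than $1$ for every good $j$. Together with Step 1, this proves the lemma.
\end{proof}

\begin{lma} \label{fail}
Under the hypotheses of Lemma \ref{ray}, for every $s \in [n-1,n)$ there is $C \subseteq D$ with $\ubd C=s<\ubd \Gamma(C)$. In particular \eqref{three} fails for $C$.
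\end{lma}

\begin{proof}
Let $\rho_j=c_0(1-|z_j|)^2 \approx e^{-2jT}$ and $B_j=B(z_j,\rho_j) \subseteq D$, with $c_0$ from Lemma \ref{dirichlet}. For fixed $j$ the sets $h(B_j)$, $h \in H$, are pairwise disjoint. Indeed, a non-trivial $h \in H$ does not fix $0$, and if $x$ and $h(x)$ both lay in $B_j$ then the reciprocal numbers $|h'(x)|$ and $|(h^{-1})'(h(x))|$ would both be less than $1$.

Let $r_j=\rho_j^{n/(n-s)}$ and let $X_j$ be a maximal $r_j$-separated subset of $B(z_j,\rho_j/2)$. Then $\# X_j \approx (\rho_j/r_j)^n=r_j^{-s}$. For $r_j \leq \tau \leq \rho_j$ we have $(\rho_j/\tau)^n \leq \tau^{-s}$, and it follows that $N_\tau(X_j) \lesssim \tau^{-s}$ for all $\tau \in (0,1]$. The sets $X_j$ converge to $\xi$ exponentially fast, so $C=\bigcup_jX_j$ satisfies $N_\tau(C) \lesssim \ell(\tau)\tau^{-s}$. Thus $\ubd C=s$.

If $\ubd \Gamma(C)=n$ we are done. Otherwise let $\ubd \Gamma(C)<t \leq n$. Grouping balls by the dyadic size of their radii shows that, for disjoint balls in $\Dn$ with centres in $\Gamma(C)$, the sum of the $t$th powers of the radii is $\lesssim 1$.

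Fix $j$. The open balls of radius $r_j/2$ about the points $x \in X_j$ are disjoint subsets of $B_j$, so all their images under $H$ are disjoint. Since $B_j$ has bounded hyperbolic diameter, $|h'| \approx |h'(z_j)|$ on $B_j$. By \eqref{mob}, the image under $h$ of the ball about $x$ contains a ball about $h(x) \in \Gamma(C)$ of radius $\gtrsim |h'(z_j)|r_j$. Using $|h'(z_j)| \leq 1$ and Lemma \ref{ray},
\[
1 \gtrsim r_j^{t-s}\sum_{h \in H}|h'(z_j)|^t \geq r_j^{t-s}\sum_{h \in H}|h'(z_j)|^n \gtrsim r_j^{t-s}\theta^j.
\]
Letting $j \to \infty$ gives $t \geq s+(n-s)(\log\theta)/(2nT)$, and hence $\ubd \Gamma(C)>s$. The right hand side of \eqref{three} equals $s$, because $\delta$ and $\ubd L$ are at most $n-1$.
\end{proof}

\subsection{Completion of the proof}

If $\Gamma$ is convex cocompact, then $\overline{D} \cap L=\emptyset$ by Lemma \ref{dirichlet}, and Corollary \ref{away} applies to every non-empty $C \subseteq D$.

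Conversely, $\overline{D} \cap L=\emptyset$ implies that $\Gamma$ is convex cocompact. To see this, let $\xi \in L$ and $t \in (0,1)$, and write $t\xi=g(y)$ with $y \in D$. By \eqref{distort}, both $1-t$ and $|g(0)-t\xi|$ are $\lesssim \lambda_g$. By \eqref{colip} applied to $y$ and $g^{-1}(\xi)$, we have $1-t \geq \lambda_g\dist(D,L)/4$. Letting $t \to 1$ shows that $\xi$ is conical.

So if $\Gamma$ is not convex cocompact there is $\xi \in \overline{D} \cap L$, and by Lemma \ref{fail} it remains to find $H$ and $K$ as in Lemma \ref{ray}.

If $\Gamma$ is geometrically finite then $\xi$, not being conical, is a cusp point. Let $H$ be generated by a parabolic element $h$ fixing $\xi$. In the coordinates of Section \ref{cuspsection} the radius is $\{to : t \geq 1\}$, and $h$ moves $to$ a hyperbolic distance at most $|h(o)-o|/t$. So any large $K$ will do.

Otherwise $\Gamma$ is finitely generated and non-elementary, and $n=3$ since finitely generated Fuchsian groups are geometrically finite. Selberg's lemma gives a torsion free subgroup $H$ of finite index. It is finitely generated and has limit set $L$. By the tameness theorem of Agol \cite{agol} and Calegari--Gabai \cite{CG}, the manifold $\mathbb{D}^3/H$ is homeomorphic to the interior of a compact manifold. Canary \cite{canary} proved that the injectivity radius of such a manifold is bounded above on its convex core; see also \cite{bowditchinj}. In other words, every point of the hyperbolic convex hull of $L$ is moved a uniformly bounded distance by some non-trivial element of $H$. The radius $[0,\xi)$ stays within bounded distance of a geodesic joining $\xi$ to another limit point, so again any large $K$ will do. \qed

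\section{Proof of Theorem \ref{assouad}} \label{proofassouad}

The Assouad dimension is monotone and unchanged by taking closures, which gives the lower bound. For the upper bound let $t>t'>\max\{\ad L,\ad C\}$. By \eqref{distort} and Lemma \ref{orbit}(ii), the set $g(C) \cup \{g(0)\}$ lies within distance $\lesssim \lambda_g$ of a single point of $L$. Choose $\eta \in (0,1)$ such that the closed $\eta$-neighbourhood $U$ of $C$ misses $L$. Then $F=\{f \in \Gamma : f(C) \cap U \neq \emptyset\}$ is finite.

Let $0<r<R$ and $B=B(x,R)$. We divide the elements $g$ for which $g(C)$ meets $B$ into three classes. Below, $b$ is a sufficiently large constant.

\emph{Small images: $\lambda_g<r$.} These all lie within distance $\lesssim r$ of $L \cap B(x,bR)$, so their union is covered by $\lesssim (R/r)^t$ sets of diameter $r$.

\emph{Intermediate images: $r \leq \lambda_g \leq 8R/\eta$.} Consider those with $\lambda \leq \lambda_g<2\lambda$, where $\lambda=2^jr$ and $j \geq 0$. The points $g(0)$ lie within distance $\lesssim \lambda$ of $L \cap B(x,bR)$, so by Lemma \ref{orbit}(i) there are $\lesssim (R/\lambda)^{t'}$ such $g$. Each satisfies $N_r(g(C)) \lesssim (\lambda/r)^t$ by \eqref{distort}. The total contribution is
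\[
\lesssim \sum_{\lambda=2^jr \leq 8R/\eta} \Big(\frac{R}{r}\Big)^t\Big(\frac{\lambda}{R}\Big)^{t-t'} \lesssim \Big(\frac{R}{r}\Big)^t.
\]

\emph{Large images: $\lambda_g>8R/\eta$.} By \eqref{colip}, the set $g^{-1}(B \cap \Dn)$ has diameter at most $8R/\lambda_g<\eta$. It meets $C$, so it is contained in $U$. If $g_1(C)$ also meets $B$, it follows that $g^{-1}g_1 \in F$. Hence this class has at most $\# F$ members, and for each of them \eqref{distort} gives
\[
N_r(g(C) \cap B) \lesssim N_{r/\lambda_g}\big(C \cap g^{-1}(B \cap \Dn)\big) \lesssim (R/r)^t.
\]

Adding the three contributions gives $N_r(\Gamma(C) \cap B) \lesssim (R/r)^t$, which proves the theorem. \qed

\end{document}
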